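\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{A Short Proof of the Upper Bound for\\ Online Hypergraph Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tr\"obst and Udwani proved that when hyperedges of size $k$ arrive online, no randomized matching algorithm has competitive ratio above $\frac{2+o(1)}{k}$. We prove the bound $\frac{2}{k+1}$, for every $k$, in a few lines. The hard instance is given by one formula, and the analysis needs no recursion, no random instance and no minimax principle. In a separate section we combine the same analysis with the Pippenger--Spencer theorem to obtain the bound $\frac{1+o(1)}{k}$, which shows that the greedy algorithm is asymptotically optimal.
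\end{abstract}

\section{Introduction}

Online bipartite matching \cite{KVV} models requests that arrive over time and need one resource each. If a request instead needs a whole bundle of $k$ resources, such as all legs of a flight itinerary, we obtain online hypergraph matching. Each bundle must be accepted or rejected on arrival, and the aim is to accept as many pairwise disjoint bundles as possible.

The greedy algorithm is $\frac1k$-competitive. The main theorem of Tr\"obst and Udwani \cite[Theorem~3]{TU} says that randomization improves on this by a factor of at most $2+o(1)$. They build a random gadget that gives roughly $\frac4k$, nest it recursively, and apply Yao's principle. The simplest proof we know of is due to Borst, Kashaev and Koh \cite[Theorem~D.1]{BKK}, who remove the recursion. They still construct a random instance, establish a blocking property for it, bound the expected gain of every deterministic algorithm, and apply Yao's principle.

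\medskip
\noindent\emph{How much of this argument is needed, and is the factor $2$ needed at all?}
\medskip

One inequality turns out to be enough: the acceptance probabilities of pairwise intersecting edges sum to at most one. We send edges in pairs and arrange that the likelier edges of the pairs intersect one another, while the other edges form a matching. We never have to follow what the algorithm has accepted or when it becomes blocked.

\begin{theorem*}[Informal]
For every $k$, no randomized online algorithm has competitive ratio above $\frac{2}{k+1}$.
\end{theorem*}

This contains the theorem of \cite{TU}, with no restriction on running time. Its proof, in Section~\ref{sec:integral}, uses no outside result. The same inequality also answers the second half of the question.

\begin{theorem*}[Informal]
No randomized online algorithm has competitive ratio above $\frac{1+o(1)}{k}$.
\end{theorem*}

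To our knowledge this second bound is new. Its proof, in Section~\ref{sec:larger}, is longer and relies on a classical coloring theorem. It is a supplement, and the short proof does not depend on it.

\section{Model}

We use the edge arrival model of \cite{TU}. An instance is a sequence of edges, each a set of $k$ vertices. An online algorithm irrevocably accepts or rejects each edge on arrival, and the accepted edges must be pairwise disjoint. Let $\ALG$ be the expected number of accepted edges and $\OPT$ the size of a maximum matching. The algorithm is $\alpha$-competitive if $\ALG\ge\alpha\,\OPT$ on every instance. Edge arrivals are the special case of vertex arrivals in which each online vertex brings one edge, so our upper bounds also hold for vertex arrivals with $k$ offline vertices per edge.

Given an algorithm, write $p(e)$ for the probability that it accepts the arrival $e$, so that $\ALG=\sum_e p(e)$. This probability is determined by the arrivals up to and including $e$, so we may consult it when choosing later arrivals. The result is one fixed sequence that does not depend on the algorithm's coin flips. In other words, our adversary is oblivious.

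\subsection{Related Work}

Closest to our short proof is that of Borst, Kashaev and Koh \cite{BKK}. They work with vertex arrivals and count the online vertex among the $k$ vertices of an edge. Their bound $(2-2^{1-k})/k$ carries over to edge arrivals, where $\frac{2}{k+1}$ is slightly smaller for all $k\ge2$. Our instance is in essence theirs, written in coordinates and with the online vertices deleted, and we claim no novelty for its intersection pattern. The simplification lies in the closed form and in the analysis. That analysis does not need the two edges of a phase to meet, which is what allows the deletion and gains one phase.

The phases of one red and one blue edge, and the observation that at most one blue edge can be accepted, come from \cite{TU}. A similar pattern of pairs appears earlier in the work of Caragiannis et al.\ \cite{CFKP} on online independent sets. De and Singh \cite{DS} use it to obtain the ratio $\frac{2}{\zeta+1}$ on $K_{1,\zeta+1}$-free graphs. There the algorithm sees only the conflict graph, whereas here it sees the sets themselves.

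Steering an instance by acceptance probabilities is a standard device, used for fractional matchings in \cite{BKK,TU}. The fractional problem has ratio $\frac{1\pm o(1)}{\ln k}$ \cite{TU}, and we do not revisit it.

\section{Integral Matchings}\label{sec:integral}

For comparison, we first recall the guarantee of the greedy algorithm.

\begin{theorem}[Folklore]\label{thm:greedy}
Accepting every edge that is disjoint from the edges accepted so far is $\frac1k$-competitive.
\end{theorem}

\begin{proof}
Each edge of a maximum matching meets an accepted edge, and each accepted edge meets at most $k$ edges of that matching.
\end{proof}

We now prove the main result. Figure~\ref{fig:hooks} shows the instance for $k=3$.

\begin{theorem}\label{thm:main}
For every $k\ge1$ and every randomized online algorithm, there is a $k$-uniform instance with $\ALG\le2$ and $\OPT\ge k+1$. Hence no algorithm has competitive ratio above $\frac{2}{k+1}$.
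\end{theorem}

\begin{proof}
The vertices are the cells $(\text{row},\text{column})$ of a grid. In phase $i=0,1,\dots,k$, take two new rows, and for each of these rows $x$ send the edge
\[
\{(b_0,i),\dots,(b_{i-1},i)\}\;\cup\;\{(x,i+1),\dots,(x,k)\},
\]
which has $i+(k-i)=k$ vertices. Of these two edges, color the one with larger $p$ blue and the other red, breaking ties arbitrarily. Give their rows the same colors, and let $b_i$ be the blue row.

The blue edges of phases $i<j$ share the cell $(b_i,j)$, so the algorithm accepts at most one blue edge. Hence $\ALG\le2\sum_{e\text{ blue}}p(e)\le2$.

A cell in a red row lies only in the red edge of that row. A cell $(b_i,j)$ in a blue row lies in no red edge other than that of phase $j$. Hence the $k+1$ red edges are pairwise disjoint.
\end{proof}

The two edges of the last phase are equal as sets. If repeated edges are not allowed, send that edge once and count it as both blue and red; the same inequalities hold.

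\begin{figure}[htb]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|}
 & column 1 & column 2 & column 3\\ \hline
$b_0$ & $B_0\,B_1\,R_1$ & $B_0\,B_2\,R_2$ & $B_0\,B_3\,R_3$\\ \hline
$r_0$ & $R_0$ & $R_0$ & $R_0$\\ \hline
$b_1$ & & $B_1\,B_2\,R_2$ & $B_1\,B_3\,R_3$\\ \hline
$r_1$ & & $R_1$ & $R_1$\\ \hline
$b_2$ & & & $B_2\,B_3\,R_3$\\ \hline
$r_2$ & & & $R_2$\\ \hline
\end{tabular}
\caption{The instance for $k=3$. Phase $i$ has blue edge $B_i$ with row $b_i$ and red edge $R_i$ with row $r_i$. Each cell lists the edges that contain it. Any two blue edges share a cell, and no two red edges do.}
\label{fig:hooks}
\end{figure}

\section{Larger Phases}\label{sec:larger}

The factor $2$ arose because half of the edges were red. Suppose that each phase has $m$ edges and that only the least likely one is red. If the blue edges still intersect pairwise, then
\begin{equation}\label{eq:m}
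\ALG\;\le\;\frac{m}{m-1}\sum_{e\text{ blue}}p(e)\;\le\;\frac{m}{m-1}.
\end{equation}
The difficulty is that $k$ phases now produce about $mk$ blue edges, so a single vertex of a new edge must meet many of them. We arrange this with the theorem of Pippenger and Spencer \cite{PS}, in the following form due to Kahn \cite{Kahn} (see also \cite[Section~2.1]{Survey}). For all $q$ and $\delta>0$ there is $\eta>0$ such that every hypergraph with edges of size at most $q$, maximum degree at most $D$ and codegree at most $\eta D$ has a proper edge coloring with at most $(1+\delta)D$ colors. We need its dual statement.

\begin{lemma}[Pippenger--Spencer, Kahn]\label{lem:ps}
Fix $q$ and $\delta>0$, and let $D$ be sufficiently large. Consider a family of subsets, called lines, of a finite set $V$. Suppose that each line has at most $D$ elements, two lines share at most one element, and each element is on at most $q$ lines. Then $V$ can be partitioned into at most $(1+\delta)D$ classes, each meeting every line at most once.
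\end{lemma}

\begin{proof}
Form a hypergraph with one edge for each $v\in V$, consisting of the lines through $v$ and one private node. Its edges have size at most $q+1$, its degrees are at most $D$, and its codegrees are at most $1$. Take the color classes of the edge coloring above.
\end{proof}

\begin{theorem}\label{thm:tight}
For every $\epsilon>0$ and all sufficiently large $k$, no randomized online algorithm is $\frac{1+\epsilon}{k}$-competitive on $k$-uniform instances.
\end{theorem}

\begin{proof}
Fix an integer $m\ge3$ with $\frac{m^2+2m+2}{(m-1)(m-2)}<1+\epsilon$. Let $t$ be the largest integer such that $s=m^4t$ satisfies $(m^2+2m+2)s\le k$, and put $n=m^2s$. Note that $t\to\infty$ as $k\to\infty$.

The instance has stages $j=0,1,\dots,m(m-2)-1$. Each stage has $s$ phases, and each phase has $m$ edges. At the end of a phase, an edge with smallest $p$ is colored red and the others blue. Put $d_j=n-js$, so that $d_j\ge2ms$ in every stage.

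The vertices are the cells of an $n\times n$ grid, together with extra vertices introduced below. At the start of a stage, let $V$ be the set of cells that lie in no red edge. We maintain a family of lines in $V$. It consists of the intersection of each row with $V$ and, for each blue edge, one line contained in that edge. At the start of stage $j$ we require:
\begin{enumerate}
\item[(a)] Two lines share at most one cell, and each cell is on at most $j+1$ lines.
\item[(b)] Each line has at least $d_j$ and at most $d_j+jt$ cells.
\end{enumerate}
For $j=0$ the lines are the rows, and both conditions hold. Stage $j$ has three steps.

\medskip\noindent\textbf{Step 1: Choosing classes.}
Apply Lemma~\ref{lem:ps} with $q=m^2$, $\delta=m^{-6}$ and $D=d_j+jt$. Here $2ms\le D\le n$, so $D$ is large and $\delta D\le t$. Allowing empty classes, we get a partition of $V$ into exactly $d_j+(j+1)t$ classes, each meeting every line at most once.

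By (b), each line is missed by at most $(j+1)t\le m^2t$ classes. There are $n+j(m-1)s\le mn$ lines, so there are at most $mn\cdot m^2t=ms^2$ pairs of a line and a class that misses it. Thus at most $ms$ classes miss more than $s$ lines. As there are at least $2ms$ classes, we can select $ms$ classes that each miss at most $s$ lines. Since the rows give lines, each selected class has between $n-s$ and $n$ cells.

\medskip\noindent\textbf{Step 2: Sending edges.}
Send one edge for each selected class $C$, in $s$ phases of $m$ edges. The edge consists of
\begin{itemize}
\item the cells of $C$;
\item a \emph{reserve} of $(m+1)s$ new vertices;
\item for each earlier edge $e$ that is disjoint from $C$ and has not been colored red, one vertex borrowed from the reserve of $e$ that has not been borrowed before;
\item further new vertices, to bring its size to $k$.
\end{itemize}
The new edge borrows from fewer than $ms$ edges of its own stage. It borrows from an edge of an earlier stage only if $C$ misses that edge's line, which happens for at most $s$ edges. The first three parts therefore have at most $n+2(m+1)s=(m^2+2m+2)s\le k$ vertices.

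No reserve runs out. An edge lends fewer than $ms$ vertices in its own stage and at most $m^2t$ in each of the at most $m^2$ later stages. The total is at most $ms+m^4t=(m+1)s$.

\medskip\noindent\textbf{Step 3: Updating the lines.}
Delete the classes of the $s$ new red edges from $V$ and from all lines. A line loses at most $s$ cells, so at least $d_{j+1}$ remain. It has at most one cell in each of the $d_{j+1}+(j+1)t$ remaining classes, so (b) holds for it.

For each new blue edge, take any $d_{j+1}\le n-s$ cells of its class as its line. The new lines are pairwise disjoint and meet each old line at most once. Hence (a) and (b) hold for $j+1$.

\medskip
This completes the construction. By Step~2, any two blue edges intersect, so \eqref{eq:m} applies.

The red edges are pairwise disjoint. They share no cell, because the classes of one stage are disjoint and the classes of red edges are deleted before the next stage. Any other shared vertex lies in exactly two edges, a lender and a borrower. The lender is either blue or in the same phase as the borrower, so the two are not both red. Therefore $\OPT\ge m(m-2)s$, and
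\[
\frac{\ALG}{\OPT}\le\frac{1}{(m-1)(m-2)s}.
\]
Since $k/s\to m^2+2m+2$, this is less than $\frac{1+\epsilon}{k}$ for large $k$.
\end{proof}

\section{Conclusion}

The upper bound of Tr\"obst and Udwani follows from one explicit family of edges and one inequality. With larger phases, that inequality and Theorem~\ref{thm:greedy} show that the best competitive ratio is $\frac{1+o(1)}{k}$.

Two questions remain. For $k=2$ the greedy algorithm is exactly optimal \cite{GKMSW}, and our results do not decide whether this is true for any fixed $k\ge3$. It would also be good to have an explicit construction for Theorem~\ref{thm:tight} that avoids Lemma~\ref{lem:ps}.

\end{document}
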